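\documentclass[11pt]{amsproc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\aut}{{\sf Aut}}
\newcommand{\End}{{\sf End}}
\newcommand{\Hom}{{\sf Hom}}
\newcommand{\GL}{{\sf GL}}
\newcommand{\Gal}{{\sf Gal}}
\newcommand{\Tr}{{\sf Tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sg}[1]{\langle #1\rangle}

\begin{document}

\title[The isomorphism problem for ideal and cyclic lattices]{The isomorphism problem for ideal and cyclic lattices of prime-power conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two ideal lattices in a cyclotomic field of prime-power conductor are isometric only if they differ by a Galois automorphism and a scalar. We give a deterministic polynomial-time isometry test for these lattices and for cyclic lattices of prime-power length.
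\end{abstract}

\maketitle

\section{Introduction}

A \emph{lattice} of rank $n$ is a group $L\cong\Z^n$ with a positive definite symmetric bilinear form. An \emph{isometry} between two lattices is a group isomorphism which preserves the forms, and the \emph{lattice isomorphism problem} asks whether an isometry exists. Haviv and Regev \cite{HR} solved this problem in time $n^{O(n)}$ and asked for faster algorithms. The best published bound known to us is $n^{n+o(n)}$ \cite{AJLL}. (Both bounds omit a polynomial factor in the input size.) The presumed hardness of the problem is used in cryptography \cite{DvW,hawk}.

We study two classical families of lattices with a cyclic symmetry. Let $K=\Q(\zeta)$, where $\zeta$ is a primitive $m$-th root of unity. An \emph{ideal lattice} $(I,a)$ of conductor $m$ is a fractional ideal $I$ of $K$ with the form $\Tr(ax\bar y)$, where $a\in K\otimes\R$ is totally positive \cite{bayer}. A \emph{cyclic lattice} of length $N$ is a subgroup of $\Z^N$ invariant under the cyclic shift, with a shift-invariant form. The general algorithms start by finding short vectors, which is unlikely to be fast even here: the shortest vector problem is NP-hard for cyclic lattices \cite{wan}, and so is the closest vector problem for cyclotomic ideals \cite{LFP}.

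The closest earlier work is the algorithm of Gentry and Szydlo \cite{GS}, made deterministic and extended by Lenstra and Silverberg \cite{LS1,LS2}. It decides in polynomial time whether two ideal lattices admit an isometry \emph{which commutes with $\zeta$}. A negative answer does not show that the lattices are non-isometric, because one lattice could carry several unrelated actions of $\zeta$. Thus two questions remain. When are two ideal lattices isometric? Can isometry of ideal or cyclic lattices be decided in polynomial time? The first is the lattice form of \'Ad\'am's problem on circulant graphs \cite{adam}. For a prime conductor it is answered at once by Sylow's theorem. We know of no earlier answer for prime powers, not even for the rings $\Z[x]/(x^{2^k}+1)$ common in cryptography. We settle both questions for all prime powers.

\begin{thm}\label{rigid}
Let $m$ be a prime power. Two ideal lattices $(I,a)$ and $(I',a')$ of conductor $m$ are isometric if and only if there are $\gamma\in\Gal(K/\Q)$ and $u\in K^*$ such that
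\begin{equation}\label{semi}
I'=u\,\gamma(I),\qquad \gamma(a)=u\bar u\,a'.
\end{equation}
\end{thm}

\begin{cor}
In a cyclotomic field of prime-power conductor, the lattice of an ideal, taken up to isometry and scaling, determines the ideal class up to Galois conjugation.
\end{cor}

The method comes from Muzychuk's solution of the equivalence problem for semisimple cyclic codes \cite{mu11}. He first moves two cyclic structures into one subgroup of order prime to the characteristic, and then uses Maschke's theorem to replace the code by a projector which commutes with this subgroup. We use a Sylow $p$-subgroup for the first step. At every prime $\ell\ne p$ the lattice is a chain of semisimple codes, and the second step applies to each of them.

Theorem~\ref{rigid} does not extend to cyclic lattices. There are isomorphic circulant graphs on $16$ vertices which no multiplier maps to each other \cite{ET}, and adding a large scalar matrix to their adjacency matrices gives Gram matrices with the same behaviour. Isometry can nevertheless be tested efficiently.

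\begin{thm}\label{alg}
Suppose we are given lattices $L,L'$ and automorphisms $\sigma\in\aut(L)$, $\sigma'\in\aut(L')$, each without repeated complex eigenvalues, whose orders are powers of the same prime $p$. Then one can decide in deterministic polynomial time whether $L$ and $L'$ are isometric, and find an isometry if they are.
\end{thm}

\begin{cor}
The lattice isomorphism problem is solvable in deterministic polynomial time for two ideal lattices of the same prime-power conductor, and for two cyclic lattices of the same prime-power length.
\end{cor}

A \emph{module lattice} of conductor $m$ and module rank $r$ is a pair $(L,\sigma)$, where $\sigma\in\aut(L)$ has characteristic polynomial $\Phi_m^r$. A \emph{module isomorphism} $(L,\sigma)\to(L',\sigma')$ is an isometry $f$ with $f\sigma=\sigma'f$. For fixed $r$ there are only polynomially many of them. Finding one for $r=2$ is the problem behind the signature scheme of \cite{hawk}. We do not solve that problem, but we show that allowing all isometries does not make it harder.

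\begin{thm}\label{module}
Fix $r$. The lattice isomorphism problem for two module lattices of prime-power conductor $m$ and module rank $r$ reduces in deterministic polynomial time to listing the module isomorphisms between pairs of module lattices with the same $m$ and $r$.
\end{thm}

For other conductors we have only a partial result, and the existence of a polynomial-time test remains open.

\begin{thm}\label{composite}
{\rm (a)} The conclusion of Theorem~\ref{rigid} holds for every $m$ if, in both lattices, each automorphism of the form $x\mapsto u\gamma(x)$ has $\gamma=1$.

{\rm (b)} Without this hypothesis it fails for $m=171=9\cdot19$.
\end{thm}

Part (a) rests on the classification of finite simple groups through \cite{vdovin}. The proof of Theorem~\ref{rigid} does not use the classification.

\medskip
{\bf Notation.} Maps act on the left, $p$ is a prime, and $\Phi_m$ is the $m$-th cyclotomic polynomial. For a lattice $L$ we put $V=L\otimes\Q$ and write $\aut(L)$ for its finite group of isometries. For a prime $\ell$ we put $L_\ell=L\otimes\Z_{(\ell)}\subseteq V$, where $\Z_{(\ell)}$ is the localization of $\Z$ at $\ell$. In algorithms a lattice is given by a rational Gram matrix and an automorphism by an integer matrix.

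\section{Preliminaries}

\subsection{Cyclotomic pairs}
A \emph{cyclotomic pair} $(M,\tau)$ of order $m$ is a lattice $M$ with an automorphism $\tau$ whose characteristic polynomial is $\Phi_m$. A choice of a nonzero vector identifies $M$ with an ideal lattice and $\tau$ with $\zeta$. The endomorphisms of $M\otimes\Q$ commuting with $\tau$ form the field $\Q[\tau]$, and those of finite order are the maps $\pm\tau^i$.

An isometry $f$ between two pairs is \emph{semilinear} if $f\sg{\tau}f^{-1}=\sg{\tau'}$. For ideal lattices these are exactly the maps $x\mapsto u\gamma(x)$ satisfying \eqref{semi}.

\begin{thm}[\cite{LS2}]\label{LS}
Given a fractional ideal $J$ of $\Q(\zeta)$ and a totally positive $w\in\Q(\zeta)$, one can decide in deterministic polynomial time whether $J$ has a generator $u$ with $u\bar u=w$, and find one if it exists.
\end{thm}

Taking $J=I'\gamma(I)^{-1}$ and $w=\gamma(a)/a'$ for each $\gamma$, we can list all semilinear isometries between two pairs. There are at most $2m^2$ of them.

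\subsection{Rational $p$-groups}
We use the following fact \cite[Theorem 5.4.10]{gor}. The inductions based on it go back to Roquette \cite{roq}.

\begin{thm}\label{rankone}
A finite $p$-group without a normal subgroup isomorphic to $\Z_p\times\Z_p$ is cyclic, or $p=2$ and it is generalized quaternion, semidihedral, or dihedral of order at least $16$.
\end{thm}

\begin{prop}\label{over}
Let $P\le\GL(V)$ be a finite $p$-group, and let $\tau\in P$ have characteristic polynomial $\Phi_m$, $m=p^k>1$. Put $z=\tau^{m/p}$.
\begin{enumerate}
\item[(a)] If $P$ has a normal subgroup $E\cong\Z_p\times\Z_p$, then $k\ge2$ and $E=\sg{z,g}$ with $g\tau g^{-1}=\tau z$. The space $V$ is the direct sum of the fixed spaces of the $p$ elements $gz^i$. These are permuted by $P$, cyclically by $\tau$, and $\tau^p$ has characteristic polynomial $\Phi_{m/p}$ on each of them.
\item[(b)] Otherwise $P=\sg{\tau}$, or $p=2$, $m\ge8$ and $P$ is dihedral or semidihedral of order $2m$.
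\item[(c)] In both cases there is a vector $\alpha\ne0$ with $P\alpha=\sg{\tau}\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
The centralizer of $\tau$ in $P$ is $\sg{\tau}$, so $\sg z$ is the only central subgroup of order $p$.

(a) We have $z\in E$, and $E/\sg z$ is central in $P/\sg z$. An element of $E\setminus\sg z$ does not commute with $\tau$, so a suitable power $g$ of it satisfies $g\tau g^{-1}=\tau z$. Since $\tau$ is not central, $k\ge2$. The kernel of every irreducible rational representation of $E$ contains a subgroup of order $p$, and $z$ fixes no nonzero vector. This gives the decomposition, which is $P$-invariant because $E$ is normal. The relation $\tau^{-1}g\tau=gz$ shows that $\tau$ permutes the summands cyclically. Each has dimension $\varphi(m)/p=\varphi(m/p)$.

(b) If $P$ is cyclic, then $P=\sg\tau$. Otherwise $p=2$ by Theorem~\ref{rankone}. Finite $2$-subgroups of $\GL_2(\Q)$ embed in the dihedral group of order $8$, so $m\ge8$. The elements outside the cyclic subgroup of index two have order at most $4$. Hence this subgroup contains $\tau$ and equals $\sg\tau$. An element inverting $\tau$ has the form $x\mapsto u\bar x$, and its square is $u\bar u\ne-1$. So $P$ is not quaternion.

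(c) In case (b) take any $\alpha\neq 0$ if $P$ is cyclic, and a fixed vector of a noncentral involution if it is not. In case (a) let $P_0$ be the stabilizer of one summand $U$. Induction on $k$ gives a nonzero $\alpha\in U$ with $P_0\alpha=\sg{\tau^p}\alpha$, and $P=\sg\tau P_0$.
\end{proof}

Call $\sigma\in\GL(V)$ \emph{simple} if its order is a power of $p$ and it has no repeated eigenvalues. Its \emph{components} are the nonzero spaces among $V_i=\ker\Phi_{p^i}(\sigma)$, $i\ge0$. Every $\sigma$-invariant subspace is a sum of components.

\begin{prop}\label{const}
Let a finite $p$-group $P\le\GL(V)$ contain a simple element $\sigma$. A $P$-irreducible subspace $U$ is a component of $\sigma$, unless $p=2$ and $\sigma$ has characteristic polynomial $x^{2^j}-1$ on $U$ for some $j\ge1$.
\end{prop}

\begin{proof}
An irreducible rational representation of a $p$-group has dimension $1$ or $(p-1)p^j$ \cite{roq}. Also $\dim U$ is the sum of a subsequence of $1,\,p-1,\,(p-1)p,\,(p-1)p^2,\dots$. For odd $p$, reduction modulo $p-1$ and expansion in base $p$ show that the subsequence has one term. For $p=2$ the only other possibility is $1+1+2+\dots+2^{j-1}$.
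\end{proof}

\subsection{Moving a lattice by a solvable group}
We call a finite group $W\le\GL(V)$ \emph{explicit} if it is given by generators together with a finite $W$-invariant set spanning $V$. It is then a permutation group, and the standard polynomial-time algorithms apply \cite{seress,KL}. The next proof adapts Luks's algorithm for strings \cite{luks82}. The corresponding problem for subspaces over a finite field is treated in \cite{luks92}.

\begin{prop}\label{move}
Given an explicit solvable group $W\le\GL(V)$ and lattices $L,L'\subset V$ of full rank, the set $\{w\in W: wL=L'\}$, which is empty or a coset, can be found in time polynomial in the input size and the exponent of $W$.
\end{prop}

\begin{proof}
Scale the spanning set $\Omega$ so that its integer span contains $L$ and $L'$, and replace the two lattices by their preimages in $\Z^\Omega$. Thus it suffices to treat a solvable group $G$ which permutes the coordinates of $\Q^\Omega$, not necessarily faithfully.

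\emph{Step 1.} Given a $G$-invariant lattice $M\subset\Q^\Omega$ of full rank and $x,y\in\Q^\Omega$, we find all $g$ with $gx\equiv y\pmod M$. More generally, let $\Delta,\Sigma\subseteq\Omega$ be disjoint and $G$-invariant, and assume that $gx\equiv y$ modulo $M+\Q^{\Delta\cup\Sigma}$ for all $g\in G$. The task $(\Delta,\Sigma)$ is to find those $g$ for which $gx\equiv y$ modulo $M+\Q^\Sigma$. We need the task $(\Omega,\emptyset)$.

If $|\Delta|=1$, then $G$ acts trivially on $(M+\Q^{\Delta\cup\Sigma})/(M+\Q^\Sigma)\cong\Q/\Z$. So it acts by translations, through a cyclic quotient, on the coset of this group which contains $x$. The orbit of $x$ is therefore no longer than the exponent of $G$. We list it and compute the stabilizer.

If $\Delta$ is a disjoint union of nonempty invariant sets $\Delta_1,\Delta_2$, we solve $(\Delta_1,\Sigma\cup\Delta_2)$. If the answer is a coset $G_1h$, we go on to solve $(\Delta_2,\Sigma)$ for $G_1$, $hx$ and $y$.

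If $G$ is transitive on $\Delta$ and $|\Delta|>1$, take a system of $b>1$ blocks on which $G$ is primitive, with kernel $G_0$. Then $|G:G_0|\le b^4$ \cite{palfy,wolf}. For each coset $G_0h$ we solve the task for $G_0$, $hx$ and $y$, one block at a time, and unite the answers. This makes at most $b^5$ calls on sets of size $|\Delta|/b$. So the total number of calls is polynomial.

\emph{Step 2.} We find all $g$ with $gL=L'$ by the same recursion on $\Omega$. The case $|\Omega|=1$ is trivial, and a transitive group is replaced by the cosets of $G_0$ as above. Let $\Omega$ be a disjoint union of invariant sets $\Omega_1,\Omega_2$. Put $L_1=L\cap\Q^{\Omega_1}$, let $L_2$ be the projection of $L$ to $\Q^{\Omega_2}$, and define $L_1',L_2'$ likewise. After one recursive call on $\Omega_1$ and one on $\Omega_2$ we may assume that $L_i=L_i'$ and that $G$ preserves $L_i$ for $i=1,2$. Now
$$
L=\{(w+\phi v,\,v): w\in L_1,\ v\in L_2\}
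$$
for a matrix $\phi\in\Q^{\Omega_1\times\Omega_2}$, which is unique modulo the $G$-invariant lattice $M=\Hom(L_2,L_1)$. The lattice $gL$ corresponds to $g\phi g^{-1}$. So Step 1, applied to the action of $G$ on $\Omega_1\times\Omega_2$, finishes the computation.

Each lattice in this recursion is a coordinate projection of a coordinate section of a permuted input lattice. Hence all numbers have polynomial length.
\end{proof}

\section{Proof of main results}

\subsection{Fusion and projectors}
The two steps of \cite{mu11} take the following form for lattices.

\begin{prop}\label{fusion}
Let $\sigma\in\aut(L)$ and $\sigma'\in\aut(L')$ be $p$-elements. If $L$ and $L'$ are isometric, then there is an isometry $f:L\to L'$ such that $\sg{f\sigma f^{-1},\sigma'}$ is a $p$-group.
\end{prop}

\begin{proof}
Take any isometry. By Sylow's theorem, an element of $\aut(L')$ conjugates the image of $\sigma$ into a Sylow $p$-subgroup containing $\sigma'$.
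\end{proof}

\begin{prop}\label{proj}
Let a finite $p$-group $P\le\GL(V)$ preserve lattices $L\subseteq\Lambda$ of full rank, and let $F$ be the centralizer of $P$ in $\End(V)$. If $h\in\GL(V)$ commutes with $F$ and $h\Lambda=\Lambda$, then $hL_\ell=L_\ell$ for every prime $\ell\ne p$.
\end{prop}

\begin{proof}
Put $N_j=L_\ell+\ell^j\Lambda_\ell$. Then $N_0=\Lambda_\ell$, $\ell N_j\subseteq N_{j+1}\subseteq N_j$, and $N_j=L_\ell$ for large $j$. By Maschke's theorem there is a projector of the $\F_\ell$-space $N_j/\ell N_j$ onto the code $N_{j+1}/\ell N_j$ which commutes with $P$. Lift it to an endomorphism of $N_j$ and average the conjugates of the lift under $P$. The result is an element $e_j\in F$ with $N_{j+1}=e_jN_j+\ell N_j$. So $hN_j=N_j$ implies $hN_{j+1}=N_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
If \eqref{semi} holds, then $x\mapsto u\gamma(x)$ is an isometry. For the converse we must turn a given isometry into a semilinear one. As in Babai's criterion for Cayley objects \cite{babai}, it suffices to prove that if $\tau,\tau'\in\aut(L)$ have characteristic polynomial $\Phi_m$, $m=p^k>1$, then $\sg\tau$ and $\sg{\tau'}$ are conjugate in $\aut(L)$. By Proposition~\ref{fusion} we may assume that $P=\sg{\tau,\tau'}$ is a $p$-group.

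Take $\alpha$ from Proposition~\ref{over}(c) and put $X=P\alpha$. This set has $m$ elements and spans $V$. Since $\sg{\tau'}$ acts semiregularly on the nonzero vectors,
$$
X=\sg\tau\alpha=\sg{\tau'}\alpha .
$$
Scale $\alpha$ so that the integer span $\Lambda$ of $X$ contains $L$.

The centralizer $F$ of $P$ in $\End(V)$ is a common subfield of $\Q[\tau]$ and $\Q[\tau']$. Both are splitting fields of $\Phi_m$ over $F$, so there is an isomorphism $\iota:\Q[\tau]\to\Q[\tau']$ which is the identity on $F$. The element $\iota(\tau)$ generates $\sg{\tau'}$. Define $h\in\GL(V)$ by
$$
h(x\alpha)=\iota(x)\alpha,\qquad x\in\Q[\tau].
$$
Then $h\sg\tau h^{-1}=\sg{\tau'}$, $h$ commutes with $F$, and $hX=X$. In particular $h\Lambda=\Lambda$ and $\det h=\pm1$. It remains to show that $h\in\aut(L)$.

The group $\sg{P,h}$ permutes $X$, so it is finite and preserves some positive definite form $(\,,)_0$. Write the form of $L$ as $(bv,w)_0$ with $b\in\End(V\otimes\R)$. Both forms are $P$-invariant, so $b\in F\otimes\R$. Hence $h$ commutes with $b$ and preserves the form of $L$.

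By Proposition~\ref{proj}, $hL_\ell=L_\ell$ for $\ell\ne p$. Both $L_p$ and $hL_p$ are $\tau'$-invariant, so they are fractional ideals of $\Z_{(p)}[\tau']$. This is a discrete valuation ring, because $p$ is totally ramified in $\Q[\tau']$. So one of the two contains the other, and $\det h=\pm1$ gives $hL_p=L_p$. Therefore $hL=L$.
\end{proof}

\subsection{Admissible maps}
A lattice with a simple automorphism is glued from cyclotomic pairs, and an isometry must respect the gluing. So we need to describe all isometries of pairs which can arise from Proposition~\ref{fusion}.

Let $(M,\tau)$ be a cyclotomic pair of order $m=p^k$. Call it \emph{split} if $k\ge2$, $m\ne4$, and some $g\in\aut(M)$ of order $p$ satisfies $g\tau g^{-1}=\tau^s$, where $s=1+m/p$. Any other such element is $ug$ with $u=\pm\tau^i$. The sum $1+s+\dots+s^{p-1}$ is congruent modulo $m$ to $p$ if $p$ is odd, and to $2(1+m/4)$ if $p=2$. So $(ug)^p=1$ forces $u^p=1$. Hence the group $E=\sg{\tau^{m/p},g}$ depends only on $M$ and $\sg\tau$. By Proposition~\ref{over}(a), applied to $\sg{\tau,g}$, it decomposes $M\otimes\Q$ into \emph{blocks} $U_i=\tau^iU_0$, $i\in\Z_p$. They are orthogonal, being different isotypic components of $E$. Each $(M\cap U_i,\tau^p)$ is a cyclotomic pair of order $m/p$.

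Given two pairs of equal rank, we define \emph{admissible} maps $f:M\otimes\Q\to M'\otimes\Q$ by induction.
\begin{enumerate}
\item[(i)] In rank one, they are all the isometries $M\to M'$.
\item[(ii)] In higher rank, if neither pair is split, they are the semilinear isometries $M\to M'$.
\item[(iii)] If both pairs are split, they are the linear maps such that $fU_i=U'_{ci+d}$ for some $c\in\Z_p^*$, $d\in\Z_p$ and all $i$, and the restriction of $f$ to each block is admissible.
\item[(iv)] If just one pair is split, there are none.
\end{enumerate}
Admissible maps preserve the forms, although in case (iii) they need not map $M$ to $M'$. They are closed under composition and inversion, and they include the module isomorphisms.

\begin{prop}\label{adm}
Let $f:M\to M'$ be an isometry of cyclotomic pairs such that $\sg{f\tau f^{-1},\tau'}$ is a $p$-group. Then $f$ is admissible.
\end{prop}

\begin{proof}
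We may assume that the rank exceeds one, $M=M'$ and $f=1$. Put $P=\sg{\tau,\tau'}$. If $m=4$, or if $P$ is as in Proposition~\ref{over}(b), then $P$ has only one cyclic subgroup of order $m$, so $P=\sg\tau=\sg{\tau'}$. Then either neither pair is split and we are done, or both are split with the same blocks. In the remaining case Proposition~\ref{over}(a), applied to $\tau$ and to $\tau'$, again shows that both pairs are split with the same blocks.

Now $P$ permutes the $p$ blocks through a group of order $p$. So the numberings of the blocks given by $\tau$ and $\tau'$ differ by an affine map. On each block $\tau^p$ and $\tau'^p$ generate a $p$-group, and induction applies.
\end{proof}

The admissible maps from a pair to itself form a solvable group
$$
\Gamma\wr{\sf AGL}_1(p)\wr\dots\wr{\sf AGL}_1(p),
$$
where $\Gamma$ is the metabelian group of semilinear automorphisms of a smallest block. Its exponent divides $2p^{2k}(p-1)^k$, and it is a $2$-group if $p=2$. The orbit of a nonzero vector of a smallest block spans the space and has at most $2m^2$ elements. Note that $m$ is at most twice the rank.

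Theorem~\ref{LS} lets us test whether a pair is split and find its blocks. Since $\tau$ identifies the blocks with each other, one recursive call at each level suffices. In this way we obtain the above group explicitly, and also one admissible map between two given pairs if any exists. The other admissible maps form its coset.

We must check that the numbers do not grow from level to level. In the proof of Theorem~\ref{alg}, every subspace $U\le V$ we meet is reached by a sequence of orthogonal projections. The first is onto a sum of components, and becomes integral after multiplication by the order of $\sigma$. Each later one has the form $p^{-1}(1+g+\dots+g^{p-1})$, where $g$ is an automorphism of the current lattice, and divides the dimension by $p$. So $U$ is spanned by vectors of $L$ at most $2n^2$ times longer than the longest input basis vector. Thus the lattices $L\cap U$ have bases whose size is bounded by one fixed polynomial, and the same holds for the matrices of isometries between them.

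\begin{proof}[Proof of Theorem~\ref{alg} for odd $p$]
Suppose that $L$ and $L'$ are isometric, and take $f$ from Proposition~\ref{fusion}. By Proposition~\ref{const} the irreducible subspaces of $\sg{f\sigma f^{-1},\sigma'}$ are the components of either generator. Their dimensions are distinct, so $fV_i=V_i'$ for all $i$. By Proposition~\ref{adm}, $f$ restricts to an admissible map from $(L\cap V_i,\sigma)$ to $(L'\cap V'_i,\sigma')$ for each component.

The algorithm computes the set of all maps $V\to V'$ with these properties. If it is empty, the lattices are not isometric. Otherwise it is a coset $f_0W$ of form-preserving maps, where $W$ is the direct product of the groups described above. This group is explicit and solvable, and has polynomial exponent. Proposition~\ref{move} finds $w\in W$ with $wL=f_0^{-1}L'$, or shows that there is none.
\end{proof}

\subsection{The prime two}
For $p=2$ an isometry may mix the components. We deal with this by computing Sylow $2$-subgroups of both automorphism groups.

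\begin{prop}\label{four}
Let $Q\le\GL(U)$ be a finite irreducible $2$-group containing $-1$ and a simple element $\tau$.
\begin{enumerate}
\item[(a)] $Q$ has at most three normal subgroups isomorphic to $\Z_2\times\Z_2$, each of the form $\sg{-1,g}$.
\item[(b)] For each of them, $Q$ interchanges the two eigenspaces of $g$. The stabilizer of an eigenspace induces on it an irreducible group containing $-1$ and a simple element.
\item[(c)] If there are none, then $Q$ has a unique cyclic subgroup of maximal order, and this subgroup is irreducible and has index at most two.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The centre of $Q$ is cyclic, so $-1$ is its only involution. Let $A$ be the preimage in $Q$ of the group of central elements of order at most two in $Q/\sg{-1}$. Each subgroup in question lies between $\sg{-1}$ and $A$, so it suffices to prove $|A|\le8$. The centralizer $B$ of $\tau$ in $A$ has index at most two, and we show that $|B|\le4$.

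If $\tau$ is irreducible, then $B$ is cyclic of exponent at most $4$. Otherwise $\tau$ has characteristic polynomial $x^d-1$ by Proposition~\ref{const}. An element $y\in B$ preserves the fixed line of $\tau$, so $y^2\ne-1$. Hence $y^2=1$, and $y$ acts as $\pm1$ on each component. If $y\ne\pm1$, then $y$ is conjugate to $-y$ and has trace zero. The largest component has dimension $d/2$, so $y=\pm\tau^{d/2}$.

(b) The element $g$ is conjugate to $-g$, so the eigenspaces are interchanged. A proper invariant subspace of one of them would generate a proper $Q$-invariant subspace of $U$. If $\tau$ preserves the eigenspaces, its restrictions are simple. Otherwise its characteristic polynomial is $\chi(x^2)$, where $\chi$ is that of $\tau^2$ on an eigenspace, and so $\tau^2$ is simple there.

(c) Apply Theorem~\ref{rankone}. The faithful irreducible rational representation of a generalized quaternion group has Schur index two, so it contains no simple element. For the other groups it is the action on $\Q(\zeta)$ in which the largest cyclic subgroup acts as $\sg\zeta$.
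\end{proof}

A \emph{flag} of $Q$ is a chain $U=U_0\supset U_1\supset\dots\supset U_t$ obtained by passing to an eigenspace as in (b) until (c) applies. There are at most $6^{\log_2\dim U}\le(\dim U)^3$ flags. For an explicit $Q$ they can be listed in polynomial time. Indeed, the centre of $Q/\sg{-1}$ can be computed \cite{KL}, and projecting the spanning set makes the induced groups explicit.

\begin{prop}\label{cosets}
Let $Q\le\aut(L)$ and $Q'\le\aut(L')$ be explicit $2$-groups containing $-1$ and given simple elements $\sigma$, $\sigma'$ respectively. In polynomial time one can list cosets $f_0W$ of form-preserving maps $V\to V'$ whose union contains every isometry $f:L\to L'$ with $fQf^{-1}=Q'$. Each $W$ is an explicit $2$-group containing $Q$. Its exponent and the size of its spanning set are bounded by a fixed polynomial in $n$.
\end{prop}

\begin{proof}
By Proposition~\ref{const}, $V$ is the orthogonal sum of its $Q$-irreducible subspaces, at most one of which is not a component of $\sigma$. Their dimensions are distinct, with at most one coincidence. The same holds for $Q'$. An isometry $f$ as in the statement matches these subspaces, and we try the at most two matchings which preserve dimension. For each matched pair $U,U'$ we list cosets which cover the possible restrictions of $f$, and then take direct products.

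If $U$ and $U'$ are both components, we take the single coset of admissible maps. By Proposition~\ref{adm} it contains the restriction of $f$, and its group contains the restriction of $Q$.

At most two matched pairs remain. For such a pair fix one flag of $Q$ on $U$. The $Q$-images of its members form a binary tree of orthogonal decompositions. By Proposition~\ref{four}(c), each leaf $T$ carries a distinguished cyclic group, which makes $L\cap T$ a cyclotomic pair. For every flag of $Q'$ on $U'$ take all linear maps $U\to U'$ which send the first tree onto the second and restrict to semilinear isometries on the leaves. This set is empty or a coset of an explicit $2$-group $\Gamma\wr\Z_2\wr\dots\wr\Z_2$, where $\Gamma$ is the group of semilinear automorphisms of a leaf. This wreath product contains the restriction of $Q$. The coset is computed by Theorem~\ref{LS}, with the same bounds as for admissible maps. Since $f$ sends our flag to a flag of $Q'$, its restriction lies in one of these cosets.
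\end{proof}

\begin{proof}[Proof of Theorem~\ref{alg} for $p=2$]
We first enlarge $Q=\sg{-1,\sigma}$ to a Sylow $2$-subgroup of $\aut(L)$. Apply Proposition~\ref{cosets} with $L'=L$ and $Q'=Q$, and use Proposition~\ref{move} to intersect every $W$ and every $f_0W$ with $\aut(L)$. If some $W\cap\aut(L)$ is larger than $Q$, it becomes the new $Q$. Otherwise each $f_0W\cap\aut(L)$ is empty or a single coset $gQ$, and these cosets cover the normalizer of $Q$. We look among them for one with
$$
g\notin Q,\qquad gQg^{-1}=Q,\qquad g^2\in Q .
$$
These conditions do not depend on the representative $g$, and such a coset exists unless $Q$ is a Sylow subgroup. If we find one, we replace $Q$ by $\sg{Q,g}$, with spanning set $X\cup gX$, where $X$ is the spanning set of $W$.

Each round at least doubles $|Q|$. By Minkowski's lemma $\aut(L)$ embeds in $\GL_n(\F_3)$, so there are polynomially many rounds.

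In the same way we find a Sylow $2$-subgroup $Q'$ of $\aut(L')$ containing $\sigma'$. If the lattices are isometric, then by Sylow's theorem some isometry conjugates $Q$ to $Q'$. Propositions~\ref{cosets} and~\ref{move} then produce an isometry.
\end{proof}

\subsection{Module lattices}

\begin{proof}[Proof of Theorem~\ref{module}]
Let $m=p^k$ and $n=r\varphi(m)$. The module automorphisms of a module lattice form a finite subgroup of $\GL_r(K)$. By Jordan's theorem it has an abelian subgroup of index at most a constant $J(r)$. This subgroup embeds in a product of $r$ cyclic groups, each of an order $t$ with $\varphi(t)\le n$, so that $t\le2n^2$. Thus every $\tau\in\aut(L)$ with characteristic polynomial $\Phi_m^r$ has a centralizer of order at most $c=J(r)(2n^2)^r$.

Let $Q\le\aut(L)$ be a $p$-group. We claim that a set $S(Q)$ of representatives of the $Q$-classes of such elements $\tau\in Q$ can be found in polynomial time. Reduction modulo $3$ is faithful on $Q$, and $p\le n+1$. So by \cite{luks92} we can compute orders and test membership in subgroups of $Q$. In particular we can find a chain $Q=N_0>N_1>\dots>N_d=1$ of normal subgroups with factors of order $p$.

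Call a conjugacy class \emph{large} if its elements have centralizers of order at most $c$. A group has at most $c$ large classes, and the image of a large class in a quotient is large. We lift the large classes along the chain by the method of \cite{FN}. Let $xN_i$ represent a large class of $Q/N_i$, and let $C/N_i$ be its centralizer. The classes of $Q/N_{i+1}$ above it correspond to the orbits of $C$ on the $p$ cosets of $N_{i+1}$ in $xN_i$, and the stabilizers give the new centralizers. We keep the large classes only. At the end we select those with characteristic polynomial $\Phi_m^r$. This proves the claim.

Start with $Q=\sg\sigma$. If $Q$ is not a Sylow $p$-subgroup of $\aut(L)$, then some $g\notin Q$ normalizes $Q$ and has $g^p\in Q$. Multiplying $g$ by an element of $Q$, we may assume that $\tau=g\sigma g^{-1}$ lies in $S(Q)$. Then $g$ is a module isomorphism $(L,\sigma)\to(L,\tau)$. So we find such a $g$ by listing these isomorphisms for all $\tau\in S(Q)$, and we replace $Q$ by $\sg{Q,g}$.

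After polynomially many rounds $Q$ is a Sylow subgroup. By Sylow's theorem, $L'$ is then isometric to $L$ if and only if there is a module isomorphism $(L',\sigma')\to(L,\tau)$ for some $\tau\in S(Q)$.
\end{proof}

\subsection{Other conductors}

\begin{proof}[Proof of Theorem~\ref{composite}]
(a) The hypothesis says that the roots of unity of $K$ form a self-normalizing subgroup in both automorphism groups. By Vdovin's theorem \cite{vdovin}, any two self-normalizing nilpotent subgroups of a finite group are conjugate. So an isometry can be corrected by an automorphism to one which normalizes the group of roots of unity. Such an isometry is semilinear.

(b) Let $\xi$ and $\eta$ be roots of unity of orders $9$ and $19$. Put $O=\Z[\xi,\eta]$, $O_0=\Z[\xi^3,\eta]$ and $\pi=1-\eta$. The decomposition $O=O_0\oplus\xi O_0\oplus\xi^2O_0$ is orthogonal for $\Tr(x\bar y)$. Let $\delta$ be the automorphism of $O_0$ which fixes $\xi^3$ and sends $\eta$ to $\eta^7$. Then
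$$
h(\xi^ix)=\xi^i\delta^i(x),\qquad x\in O_0,\quad i=0,1,2,
$$
defines an isometry of $O$ which preserves $\pi^2O$.

We have $O/\pi^2O=R\oplus R\pi$, where $R=\Z[\xi]/19\Z[\xi]$. The number $4$ has order $9$ modulo $19$, and $4^3\equiv7$. So $R\cong\F_{19}^6$ has primitive idempotents $e_s$, $s\in\Z_9^*$, with $\xi e_s=4^se_s$. They correspond to the six primes $\mathfrak p_s$ of $O$ above $19$. Since $\delta(\pi)\equiv7\pi\pmod{\pi^2}$, the map $h$ is the identity on $R$ and acts on $R\pi$ by the substitution $\xi\mapsto7\xi$. That is, $h(e_s\pi)=e_{s-3}\pi$.

Let $I$ and $I'$ be the preimages in $O$ of the spans of $\{e_1,e_1\pi,e_4\pi\}$ and $\{e_1,e_1\pi,e_7\pi\}$. Both are ideals and $hI=I'$, so $(I,1)$ and $(I',1)$ are isometric. If \eqref{semi} held, then $u\bar u=1$ and $I'\overline{I'}=\gamma(I\bar I)$. At the primes $\mathfrak p_s$ with $s=\pm1,\pm2,\pm4$ the valuations of $I\bar I$ are $2,4,3$, and those of $I'\overline{I'}$ are $2,3,4$. But $\gamma$ multiplies the indices $s$ by a unit. To match the valuation $2$ this unit must be $\pm1$, and then the other valuations do not match.
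\end{proof}

\end{document}
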